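\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\journal{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{rk*}{Remark}
\biboptions{sort&compress}

\begin{document}

\begin{frontmatter}
\title{Sharp criteria for operator growth and noise-enhanced relaxation\\ in quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient conditions are established for the unbounded growth of observables in translation-invariant quantum spin systems with finite-range interactions, in any dimension. The only obstruction is a soliton, that is, an eigenoperator of the dynamics in a stationary or uniformly moving frame. If there is no soliton, every traceless observable loses, in time average, all of its weight on products of boundedly many spins. In particular, spatially uniform decay of two-point functions, at no prescribed rate, already forces operator growth. We also show that depolarizing noise of strength $\gamma$ erases every traceless observable in time $o(1/\gamma)$ if and only if there is no soliton of finite mean size. This is a many-body counterpart of the theorem of Constantin, Kiselev, Ryzhik, and Zlato\v{s} on relaxation-enhancing flows, in a setting where the compactness behind that theorem is absent. In its place we use a decomposition of observables into distant clusters, together with two entropy estimates. One of them shows that, at infinite temperature, every sharp quasiparticle band of a spin system is piecewise affine. The results also hold for quantum cellular automata.
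\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The spreading of initially simple observables over many degrees of freedom underlies much of the current understanding of scrambling and irreversibility in quantum many-body systems \cite{NahumEtAl18,KeyserlingkEtAl18,RobertsEtAl18,ChenEtAl23}. A standard way to quantify it is to expand the evolved observable in products of single-site operators, and to record the number of factors, or \emph{size}, of each product. Size also governs the response to noise, because local depolarization damps a product at a rate proportional to its size. It is therefore widely expected that observables grow without bound unless something special prevents it, and that weak noise consequently acts much faster than its nominal rate \cite{SchusterYao23,Mori24}.

We consider two problems, for an arbitrary translation-invariant Hamiltonian of finite range on $\Z^d$:
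\begin{enumerate}[(i)]
\item \emph{Operator growth.} Characterize the systems in which the size distribution of every traceless observable escapes to infinity.
\item \emph{Enhanced relaxation.} Characterize the systems in which depolarizing noise of strength $\gamma$ erases every traceless observable in time $o(1/\gamma)$.
\end{enumerate}
In both problems the infinite-volume limit is taken first, and observables are measured in the normalized Hilbert--Schmidt norm.

\subsection{Spectral criteria and loss of compactness}

Both problems have classical answers when size is replaced by an operator with compact resolvent. By the RAGE theorem \cite{Ruelle69,AmreinGeorgescu73,Enss78}, a vector in the continuous spectral subspace of a unitary group leaves every finite-dimensional subspace in time average. Building on this, Constantin, Kiselev, Ryzhik, and Zlato\v{s} \cite{CKRZ08} proved that a unitary flow enhances relaxation precisely when it has no nonconstant eigenfunction of finite Dirichlet energy.

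In a spin system the eigenspaces of the size operator are infinite-dimensional, and the RAGE theorem only says that an observable does not stay in a bounded region. It might still travel, disperse as a superposition of single spins, or split into a few pieces which move apart. None of these requires growth in size. Dispersion is exactly what happens to the field operators of a harmonic crystal, so an argument excluding it must use the finite dimension of the spins.

\subsection{Review of existing results}

General theorems on operator spreading are mostly upper bounds of Lieb--Robinson type; see the survey \cite{ChenEtAl23}. Growth has been computed in random circuits \cite{NahumEtAl18,KeyserlingkEtAl18} and in the Sachdev--Ye--Kitaev model \cite{RobertsEtAl18}. Lower bounds on iterated commutators are known for particular Hamiltonians \cite{Bouch15,Cao21}, in line with the hypothesis of \cite{ParkerEtAl19}, but they concern complex time and do not control the size distribution at large real times. Observables which travel without growing appear as gliders in the classification of one-dimensional Clifford automata \cite{GutschowEtAl10}, and as solitons in quantum circuits \cite{BertiniEtAl20}. For general spin systems, Ampelogiannis and Doyon \cite{AmpelogiannisDoyon23} proved ergodicity along space-time rays of almost every velocity, which does not by itself constrain size.

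Schuster and Yao \cite{SchusterYao23} proposed that size distributions universally determine the decay of the Loschmidt echo under local noise. Mori \cite{Mori24} gave numerical evidence of relaxation rates which do not vanish with the noise. On the rigorous side, Zlato\v{s} \cite{Zlatos10} extended \cite{CKRZ08} to a noncompact situation, that of periodic flows in the plane. To our knowledge, no criterion for either problem above was previously available for general spin Hamiltonians.

\subsection{Contributions of this work}

We solve both problems, with no hypothesis beyond finite range and translation invariance (Theorems~\ref{thm:growth} and~\ref{thm:noise}). The argument has three parts.
\begin{enumerate}[(i)]
\item If an observable keeps a component of bounded size, then in a long-time limit that component splits into distant clusters, each of which is in a stationary state. Each cluster is therefore a mixture of eigenoperators of definite momentum. The separation of scales follows the idea of concentration compactness \cite{Lions84}.
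\item The momenta of the clusters cannot all lie in a null set. Otherwise, a measurement extracting almost no information per site would predict the original observable at every site.
\item Eigenoperators on a set of momenta of positive measure form a band. A dispersive band would produce an exact Gaussian field of infinite entropy density, which finite spins cannot carry. Hence the band is affine on a set of positive measure, and this gives a soliton.
\end{enumerate}
The last two parts are modeled on the classical fact that a stationary Gaussian field has zero entropy if its spectral measure is singular, and infinite entropy otherwise \cite{DeLaRue93}. That dispersion produces Gaussian statistics is also familiar from relaxation in harmonic lattices \cite{CramerEisert10}.

The criteria are qualitative. We obtain no growth rates, and we do not prove the absence of solitons for any fixed nonintegrable Hamiltonian.

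\subsection{Plan of the paper}

Section~\ref{sec:main} states the main results, and Section~\ref{sec:structure} states the three structural theorems on which they rest. Section~\ref{sec:tools} collects auxiliary material. The structural theorems are proved in Sections~\ref{sec:proofAB} and~\ref{sec:proofC}, and the main results in Section~\ref{sec:proofmain}. Sections~\ref{sec:examples} and~\ref{sec:conclusions} contain examples and concluding remarks.

\section{Main results}\label{sec:main}

Let $\cA$ be the quasi-local $C^*$-algebra with a copy of $M_n(\mathbb C)$, $n\geq2$, at each site of $\Z^d$. Let $\tau$ be its normalized trace, $T_x$ the translation by $x\in\Z^d$, and $\|\cdot\|_\infty$ its norm. Distances on $\Z^d$ are taken in the maximum norm. The completion of $\cA$ for $\langle a,b\rangle=\tau(a^*b)$ is denoted by $L^2(\tau)$, its norm by $\|\cdot\|$, and its subspace of traceless elements by $\cH$.

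\begin{Assumption}\label{as:H}
The Hamiltonian is $\sum_xT_xh$, where $h\in\cA$ is Hermitian and supported in $[0,r]^d$.
\end{Assumption}

This assumption is in force throughout, except in Theorem~\ref{thm:qca}. The derivation $\delta a=i\sum_x[T_xh,a]$ generates a group of automorphisms of $\cA$ \cite{BratteliRobinson97}. This group extends to a unitary group $U_t$ on $\cH$, whose generator we also call $\delta$.

\paragraph{Strings and size}
Fix a Hermitian orthonormal basis $\sigma^0=1,\sigma^1,\ldots,\sigma^{n^2-1}$ of $M_n(\mathbb C)$. A \emph{string} is a map $p:\Z^d\to\{0,\ldots,n^2-1\}$ with finite, nonempty support. The points of the support are its \emph{sites}, and their number is its \emph{size} $|p|$. The products $\sigma_p=\bigotimes_x\sigma^{p(x)}$ form an orthonormal basis of $\cH$. Define $N\sigma_p=|p|\sigma_p$, and let $P_k$ be the projection onto the strings of size at most $k$. We say that $a$ has \emph{finite size} if $\|N^{1/2}a\|<\infty$. This quantity is a sum of squared commutators,
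\[
2n^2\|N^{1/2}a\|^2=\sum_{x,\alpha}\|[a,\sigma^\alpha_x]\|^2,
\]
so $\|N^{1/2}U_ta\|^2$ is a spatially integrated out-of-time-order correlator.

\paragraph{Noise}
If $E_x$ is the normalized partial trace at $x$, then $\sum_x(E_x-1)=-N$. Thus $\delta-\gamma N$ is the Lindblad generator of the system with depolarizing noise of strength $\gamma\geq0$. The corresponding finite-volume semigroups converge in norm on local observables, uniformly on bounded time intervals \cite{NVZ11}. We denote the limit by $\Phi^\gamma_t$.

A \emph{channel} will mean a unital, trace-preserving, completely positive map of $\cA$ which commutes with translations. By the Kadison--Schwarz inequality, a channel extends to a contraction of $\cH$. Both $U_t$ and $\Phi_t^\gamma$ are channels.

\paragraph{Momentum and solitons}
The \emph{anchor} of a string is its lexicographically first site. Let $\cS$ be the set of strings anchored at $0$. Identify $\T^d$ with $[-\pi,\pi)^d$, equipped with normalized Lebesgue measure. The Fourier transform
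\[
\hat a(\theta)(s)=\sum_x\langle T_x\sigma_s,a\rangle e^{i\theta\cdot x},\qquad s\in\cS,
\]
identifies $\cH$ with $L^2(\T^d;\ell^2(\cS))$. Let $\Theta$ be multiplication by $\theta$. Then $T_x=e^{ix\cdot\Theta}$, and we use this formula to define $T_x$ for all $x\in\R^d$. Functions of $\Theta$ commute with $N$ and $U_t$. A \emph{soliton} is a nonzero $b\in\cH$ such that
\begin{equation}\label{eq:soliton}
U_tb=e^{i\omega t}\,T_{vt}\,b\qquad\text{for all }t,
\end{equation}
for some $\omega\in\R$ and $v\in\R^d$. For $v=0$ this is an ordinary eigenoperator.

\begin{theorem}[Operator growth]\label{thm:growth}
The following are equivalent:
\begin{enumerate}[(i)]
\item There is no soliton.
\item For every $a\in\cH$ and every $k$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\|P_kU_ta\|^2\,dt=0.
\]
\item For every local $a\in\cH$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\sup_{x\in\Z^d}|\langle T_xa,U_ta\rangle|\,dt=0.
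\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Enhanced relaxation]\label{thm:noise}
The following are equivalent:
\begin{enumerate}[(i)]
\item There is no soliton of finite size.
\item For every nonzero $a\in\cH$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\|N^{1/2}U_ta\|^2\,dt=\infty.
\]
\item For every $a\in\cH$ and $\lambda>0$, $\lim_{\gamma\to0^+}\|\Phi^\gamma_{\lambda/\gamma}a\|=0$.
\end{enumerate}
\end{theorem}

\begin{rk*}
Condition~(iii) of Theorem~\ref{thm:growth} concerns one matrix element at a time. Condition~(ii) controls the sum of squares over all strings of bounded size, however far apart their sites are. No summability of correlations is assumed in passing from one to the other.
\end{rk*}

The conclusions of Theorem~\ref{thm:noise} are stable under perturbation, with no restriction relating the time scale to the size of the perturbation.

\begin{cor}[Stability]\label{cor:stable}
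Suppose that the dynamics of $h$ has no soliton of finite size. Let $h_j\to h$ satisfy Assumption~\ref{as:H} with the same $r$, and denote their dynamics by $U^{h_j}_t$ and $\Phi^{h_j,\gamma}_t$. Then, for all sequences $T_j\to\infty$ and $\gamma_j\to0^+$, all nonzero $a\in\cH$, and all $\lambda>0$,
\[
\frac1{T_j}\int_0^{T_j}\|N^{1/2}U^{h_j}_ta\|^2\,dt\to\infty,
\qquad
\|\Phi^{h_j,\gamma_j}_{\lambda/\gamma_j}a\|\to0.
\]
\end{cor}

A \emph{quantum cellular automaton} is an automorphism $U_1$ of $\cA$, commuting with translations, such that $U_1$ and its inverse enlarge supports by at most a fixed distance $r$. After grouping sites, this includes all spatially periodic Floquet circuits.

\begin{theorem}[Discrete time]\label{thm:qca}
Theorems~\ref{thm:growth} and~\ref{thm:noise} hold for every quantum cellular automaton, with integer times, $U_t=U_1^t$, $\Phi^\gamma_t=(e^{-\gamma N}U_1)^{\lfloor t\rfloor}$, and sums in place of time integrals.
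\end{theorem}

\section{Bands, clusters, and stationary limits}\label{sec:structure}

The three theorems of this section correspond to the three parts of the argument, in reverse order. Since $U_t$ commutes with translations, it acts on the Fourier side through unitary groups $U_t(\theta)$ on $\ell^2(\cS)$. These are defined for every $\theta$ by Lemma~\ref{lem:size} below. An eigenvector of $U(\theta)$ will mean a common eigenvector of all $U_t(\theta)$.

\begin{theorem}[Bands are affine]\label{thm:band}
Let $\omega:\T^d\to\R$ be measurable, and let $b\in\cH$ be nonzero with $U_tb=e^{it\omega(\Theta)}b$ for all $t$. Then $\omega$ agrees with an affine function on a subset of $\{\hat b\neq0\}$ of positive measure.

Consequently, if $U(\theta)$ has an eigenvector for every $\theta$ in a set of positive measure, then there is a soliton. If these eigenvectors have finite size, there is a soliton of finite size.
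\end{theorem}

By exhaustion, $\{\hat b\ne0\}$ is, up to a null set, a countable union of sets on which $\omega$ is affine. This is the sense in which bands are piecewise affine.

\paragraph{Clusters}
Fix $m\geq1$ and integers $R\geq0$, $L\geq3R$. A tuple $\bm p=(p_1,\ldots,p_m)$ of strings is \emph{$(R,L)$-separated} if each $p_i$ has diameter at most $R$ and the anchors are pairwise more than $L$ apart. Sites of different $p_i$ are then more than $R$ apart, so the product $\sigma_{\bm p}=\sigma_{p_1}\cdots\sigma_{p_m}$ determines $\bm p$ up to order. Define $V_{R,L}:\cH\to\cH^{\otimes m}$ by
\[
V_{R,L}\psi=\sum_{\bm p\ (R,L)\text{-separated}}\langle\sigma_{\bm p},\psi\rangle\,\sigma_{p_1}\otimes\cdots\otimes\sigma_{p_m}.
\]
Then $V_{R,L}^*V_{R,L}$ is $m!$ times the projection onto the span of these products.

For finitely supported $\chi:\Z^d\to\R$, write $C_\chi=\sum_x\chi(x)T_x=\hat\chi(\Theta)$. We call $\chi$ a \emph{filter of width $\ell$} if it is supported in $[-\ell,\ell]^d$ and $|\hat\chi|\leq1$. The next theorem says that no channel can turn a fixed observable into clusters whose momenta all lie in a small set.

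\begin{theorem}[Narrow-band clusters]\label{thm:narrow}
For every $a\in\cH$, $m$, $R$, and $\epsilon>0$ there is $\eta>0$ with the following property. If $\chi$ is a filter of width $\ell$ with $\sum_x\chi(x)^2\leq\eta$, if $L\geq3R+2\ell$, and if $\Phi$ is a channel, then
\[
|\langle V_{R,L-2\ell}\,\Phi a,\;C_\chi^{\otimes m}f\rangle|\leq\epsilon\|f\|
\qquad\text{for all }f\in\ran V_{R,L}.
\]
\end{theorem}

\paragraph{Stationary limits}
A \emph{stationary limit} of $a\in\cH$ is a positive functional $\cE$ on the bounded operators on $\cH$ with two properties. It belongs to the weak-$*$ closed convex hull of the functionals $B\mapsto\langle\Phi a,B\Phi a\rangle$, where $\Phi$ ranges over channels, and it satisfies $\cE(U_t^*BU_t)=\cE(B)$ for all $B$ and $t$.

\begin{theorem}[Bounded size implies a soliton]\label{thm:stationary}
Suppose that a stationary limit $\cE$ satisfies $\cE(P_k)>0$ for some $k$. Then there is a soliton. If, in addition, $\sup_k\cE(NP_k)<\infty$, there is a soliton of finite size.
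\end{theorem}

\section{Results from operator theory and information theory}\label{sec:tools}

\subsection{Estimates on observables of bounded size}

Let $\Pi_R$ be the projection onto the strings of diameter at most $R$. On each fiber $\ell^2(\cS)$ it has finite rank. Set $w=(r+1)^d$.

\begin{lemma}\label{lem:size}
There is $t_0>0$ such that the following hold:
\begin{enumerate}[(i)]
\item For $|t|\leq t_0$ and every $k$, the series $U_tP_k=\sum_jt^j\delta^jP_k/j!$ converges absolutely in operator norm, also after multiplication by $N$ on the left.
\item The groups $U_t(\theta)$ can be defined for every $\theta$ so that they are strongly continuous in $(t,\theta)$.
\item The space $\bigcup_k\ran P_k$ is dense in $D(\delta)\cap D(N^{1/2})$ for the sum of the graph norms.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $w|p|$ terms $T_xh$ fail to commute with $\sigma_p$. Each commutator is a combination of at most $n^{2w}$ strings. These strings have size within $w$ of $|p|$, and their sites lie within distance $r$ of those of $p$. Hence $\sum_q|\langle\sigma_q,\delta\sigma_p\rangle|\leq C\|h\|_\infty|p|$, with $C=C(n,d,r)$. By skew-symmetry and the Schur test,
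\begin{equation}\label{eq:schur}
\|\delta P_k\|\leq C\|h\|_\infty(k+w),\qquad \delta P_k=P_{k+w}\delta P_k .
\end{equation}
Thus $\|\delta^jP_k\|\leq(C\|h\|_\infty)^j\prod_{i=1}^j(k+iw)$. The ratio test gives Claim~(i) whenever $t_0Cw\|h\|_\infty<1$.

The operator $\delta^j\Pi_R$ is multiplication by a trigonometric polynomial with values in finite matrices. For $|t|\le t_0$, the series in Claim~(i) therefore defines $U_t(\theta)$ on finitely supported vectors, continuously in $(t,\theta)$. The isometry property and the local group law hold for almost every $\theta$, and hence for all $\theta$ by continuity. This proves Claim~(ii).

Finally, let $F_k=\min\{1,(2-N/k)_+\}$. The matrix elements of $[\delta,F_k]$ are at most $w/k$ times those of $\delta$ in modulus, and vanish unless both sizes lie between $k-w$ and $2k+w$. By the Schur test these commutators are uniformly bounded, and they tend strongly to zero. So $F_kb\to b$ in both graph norms for $b\in D(\delta)\cap D(N^{1/2})$.
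\end{proof}

\begin{lemma}\label{lem:noise}
Let $a\in\cH$, $\gamma>0$, and $\psi_t=\Phi^\gamma_ta$. Then
\begin{equation}\label{eq:energy}
2\gamma\int_0^\infty\|N^{1/2}\psi_t\|^2\,dt\leq\|a\|^2,
\end{equation}
and, for $\varphi\in D(\delta)\cap D(N^{1/2})$,
\begin{equation}\label{eq:weak}
\langle\varphi,\psi_t-a\rangle=-\int_0^t\big(\langle\delta\varphi,\psi_s\rangle+\gamma\langle N^{1/2}\varphi,N^{1/2}\psi_s\rangle\big)\,ds .
\end{equation}
Moreover, for every $h'$ satisfying Assumption~\ref{as:H}, every $\gamma\geq0$, and $0\leq t\leq t_0$,
\begin{equation}\label{eq:duhamel}
\|(\Phi^{h',\gamma}_t-U_t)P_k\|\leq C_k\,(\gamma+\|h'-h\|_\infty),
\end{equation}
where $C_k$ does not depend on $h'$ or $\gamma$.
\end{lemma}

\begin{proof}
In finite volume, \eqref{eq:energy} follows by differentiating $\|\psi_t\|^2$, and \eqref{eq:weak} is the evolution equation. For local $a$ and $\varphi$ both pass to infinite volume, the first by Fatou's lemma. They extend to all $a$ by density, and to all $\varphi$ by \eqref{eq:schur} and Lemma~\ref{lem:size}(iii).

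In finite volume we also have, with $\delta'$ the derivation of $h'$,
\[
\Phi^{h',\gamma}_t-U_t=\int_0^t\Phi^{h',\gamma}_{t-s}\,(\delta'-\delta-\gamma N)\,U_s\,ds .
\]
Insert the series for $U_sP_k$, and apply \eqref{eq:schur} to $h$ and to $h'-h$. The resulting bound is independent of the volume, which proves \eqref{eq:duhamel}.
\end{proof}

\subsection{A central limit theorem}

We regard self-adjoint elements of $L^2(\tau)$ as operators affiliated with the von Neumann algebra generated by $\cA$. They satisfy the standard inequality
\begin{equation}\label{eq:lip}
\|e^{iX}-e^{iY}\|\leq\|X-Y\| .
\end{equation}
The following is a weighted, tracial form of the quantum central limit theorem of \cite{GoderisVets89}.

\begin{lemma}\label{lem:clt}
Fix $\rho$. Let $X^j=\sum_xX^j_x$ be finite sums of Hermitian, traceless operators, with $X^j_x$ supported in $x+[-\rho,\rho]^d$. Suppose that $\sum_x\|X^j_x\|_\infty^2$ is bounded and that $\sup_x\|X^j_x\|_\infty\to0$ as $j\to\infty$. Let $Y^j$ be another such sequence. Then
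\[
\tau(e^{iX^j})-e^{-\|X^j\|^2/2}\to0,\qquad\|[e^{iX^j},e^{iY^j}]\|\to0 .
\]
\end{lemma}

\begin{proof}
We omit $j$. For a site $x$, put
\[
D_x=\sum_{|y-x|\leq2\rho}X_y,\qquad X'=X-D_x,\qquad X''=\sum_{|y-x|>4\rho}X_y,\qquad\mu_x=\sum_{|y-x|\leq4\rho}\|X_y\|_\infty .
\]
The support of $X'$ is disjoint from that of $X_x$, so $\tau(X_xe^{isX'})=0$. The support of $X''$ is disjoint from those of $X_x$ and $D_x$. For $0\leq s\leq1$, Duhamel's formula gives $e^{isX}-e^{isX'}=isD_xe^{isX''}+O(\mu_x^2)$ in operator norm. Therefore
\[
\tau(X_xe^{isX})=is\,\tau(X_xD_x)\,\tau(e^{isX})+O(\mu_x^3).
\]
Summing over $x$, we find that $\phi(s)=\tau(e^{isX})$ satisfies $\phi'=-s\|X\|^2\phi+O(\sum_x\mu_x^3)$. The error tends to zero, which proves the first limit.

Next, $[X,Y]=\sum_x[X_x,Y]$ is a sum of traceless terms with supports of bounded diameter. Such terms are orthogonal when far apart, so
\[
\|[X,Y]\|^2\leq C\sum_x\|X_x\|_\infty^2\,\sup_y\|Y_y\|_\infty^2\to0 .
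\]
Two applications of Duhamel's formula give $\|[e^{iX},e^{iY}]\|\leq\|[X,Y]\|$.
\end{proof}

\subsection{Entropy}

We write $H$ for entropy and $I$ for mutual information, with natural logarithms. We use the data processing, Fano, and Pinsker inequalities, and the maximal entropy property of Gaussians \cite{CoverThomas06}. For classical-quantum states we use data processing, strong subadditivity, and the bound $I(W;Q)\leq\log\dim Q$ \cite{Wilde17}. The next lemma is a special case of the entropy theory of Connes and St\o rmer \cite{ConnesStormer75}.

\begin{lemma}\label{lem:entropy}
Let $W_0$ be a self-adjoint element of $L^2(\tau)$ with finite spectrum, whose translates $W_x$ commute. Regard the $W_x$ as random variables with law given by $\tau$. Then, along increasing cubes $\Lambda$,
\[
\limsup|\Lambda|^{-1}H\big((W_x)_{x\in\Lambda}\big)\leq\log n .
\]
\end{lemma}

\begin{proof}
Let $e_z$ be the joint spectral projections of $W=(W_x)_{x\in\Lambda}$. Let $Q$ be the spins in the $\rho$-neighborhood $\Lambda_\rho$ of $\Lambda$, and $E_Q$ the trace-preserving conditional expectation onto their algebra. In the classical-quantum state $n^{-|\Lambda_\rho|}\sum_z|z\rangle\langle z|\otimes E_Q(e_z)$,
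\[
H(W)=I(W;Q)+H(W|Q)\leq|\Lambda_\rho|\log n+\sum_{x\in\Lambda}H(W_x|Q)\leq|\Lambda_\rho|\log n+|\Lambda|\,H(W_0|Q_0),
\]
where $Q_0$ consists of the spins in $[-\rho,\rho]^d$. Let $e_i^0$ be the spectral projections of $W_0$. The measurement $\{E_{Q_0}(e_i^0)\}$ guesses $W_0$ with probability $\sum_i\|E_{Q_0}(e^0_i)\|^2$, which tends to $1$ as $\rho\to\infty$. By Fano's inequality, $H(W_0|Q_0)\to0$.
\end{proof}

\subsection{An additive lemma}

The proof below is the self-correction argument of Blum, Luby, and Rubinfeld \cite{BLR93}, applied at a Lebesgue density point.

\begin{lemma}\label{lem:affine}
Let $S\subseteq\T^d$ be measurable, and let $\omega$ be a measurable function on $S$ with values in $\R$ or $\R/2\pi\Z$. Suppose that
\begin{equation}\label{eq:quad}
\omega(x+u)-\omega(x)=\omega(y+u)-\omega(y),\qquad x,\,y,\,x+u,\,y+u\in S,
\end{equation}
holds on a set of $(x,y,u)$ of positive measure. Then $\omega$ is affine on a set of positive measure.
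\end{lemma}

\begin{proof}
Lift periodically to $\R^d$. By Fubini's theorem, for a suitable $y$ and $g(u)=\omega(y+u)-\omega(y)$, the set $Z$ of $(x,u)$ for which $\omega(x+u)=\omega(x)+g(u)$ has positive measure. Near a density point, choose a product of cubes $J\times J'$ of which $Z$ fills at least $99/100$.

Translation is continuous in $L^1$. Hence, for all small $z$, both $(x+z,u)$ and $(x,u+z)$ lie in $Z$ for at least $9/10$ of the points $(x,u)\in J\times J'$. At those points,
\[
\omega(x+z)-\omega(x)=g(u+z)-g(u).
\]
Fixing a suitable $u$, we find that $\omega(x+z)-\omega(x)$ equals a constant $c(z)$ on a set $J_z\subseteq J$ of relative measure at least $9/10$.

For small $z$ and $z'$, the sets $J_z$, $J_{z'}-z$, and $J_{z+z'}$ intersect, so $c(z+z')=c(z)+c(z')$. Translation is also continuous in measure, so $c(z)\to0$ as $z\to0$. It follows that $c(z)=v\cdot z$ near $0$, for some $v\in\R^d$. By Fubini's theorem, there is $x$ such that $\omega(x+z)=\omega(x)+v\cdot z$ for a set of $z$ of positive measure.
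\end{proof}

\section{Proof of Theorems \ref{thm:band} and \ref{thm:narrow}}\label{sec:proofAB}

\paragraph{Proof of Theorem \ref{thm:band}}
Let $S=\{\hat b\neq0\}$, and suppose that $\omega$ is affine on no subset of $S$ of positive measure. Multiplying $\hat b$ by a scalar function, we may assume that $\|\hat b(\theta)\|=1_S(\theta)$ and that $B=\Real b=(b+b^*)/2$ is nonzero.

We first show that the band disperses. Define $u_t\in\ell^2(\Z^d)$ by $\hat u_t=1_Se^{it\omega}$. By Parseval's identity,
\[
\sum_z|u_t(z)|^4=\int e^{it(\omega(x+u)-\omega(x)-\omega(y+u)+\omega(y))}\,dx\,dy\,du,
\]
where all four arguments of $\omega$ are restricted to $S$. The time average of the right-hand side converges to the measure of the set where \eqref{eq:quad} holds. This is zero by Lemma~\ref{lem:affine}. Hence there are times $t_j$ with $\sup_z|u_{t_j}(z)|\to0$.

Next, we show that the translates of $B$ form a classical Gaussian field. Let $f:\Z^d\to\R$ be finitely supported, and put $v_j=f*u_{t_j}$. Then
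\[
U_{t_j}C_fB=\Real\big(\hat v_j(\Theta)b\big),\qquad|\hat v_j|\leq\|f\|_{\ell^1},\qquad\sup_z|v_j(z)|\to0 .
\]
Let $b'\in\cH$ be local. The series $\sum_z\Real(v_j(z)T_zb')$ converges in $\cH$. Suitable finite partial sums $X^j$ satisfy the hypotheses of Lemma~\ref{lem:clt}, as well as
\[
\limsup_j\|X^j-U_{t_j}C_fB\|\leq\|f\|_{\ell^1}\|b-b'\| .
\]
The same holds for a second function $g$ in place of $f$. Since $U_t$ is a trace-preserving automorphism, applying $U_{t_j}$ does not change $\|C_fB\|$, $\tau(e^{iC_fB})$, or $\|[e^{iC_fB},e^{iC_gB}]\|$. Use Lemma~\ref{lem:clt} and \eqref{eq:lip}, let $j\to\infty$, and then let $b'\to b$. The result is
\[
\tau(e^{iC_fB})=e^{-\|C_fB\|^2/2},\qquad[e^{iC_fB},e^{iC_gB}]=0 .
\]
Thus the $B_x=T_xB$ have commuting spectral projections and form a centered, stationary Gaussian field. Its covariance operator has norm at most $1$, because $\|C_fB\|\leq\|C_fb\|\leq\|f\|_{\ell^2}$.

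We now estimate the entropy of this field. Put $\beta=\|B\|^2/2$. The covariance matrix in a cube $\Lambda$ has trace $2\beta|\Lambda|$ and norm at most $1$. It therefore has some number $M\geq\beta|\Lambda|$ of eigenvalues which are at least $\beta$. Let $G$ be the projection of $(B_x)_{x\in\Lambda}$ onto the corresponding eigenvectors.

Given $0<\epsilon<\beta$, choose a finite-valued Borel function $q$ with $\|B-q(B)\|\leq\epsilon$, and put $W=(q(B_x))_{x\in\Lambda}$. The projection of $W$ estimates $G$ with mean square error at most $|\Lambda|\epsilon^2$. Comparing the differential entropies of $G$ and of the error, we obtain
\[
H(W)\geq I(G;W)\geq\frac M2\log\frac{\beta M}{|\Lambda|\epsilon^2}\geq\beta|\Lambda|\log\frac\beta\epsilon .
\]
For small $\epsilon$ this contradicts Lemma~\ref{lem:entropy}, and the first assertion is proved.

For the remaining assertions, consider the triples $(\theta,\omega,e)$ with $\|e\|=1$ and $U_t(\theta)e=e^{i\omega t}e$ for all $t$. They form a closed subset of $\T^d\times\R\times\ell^2(\cS)$. This remains true under the additional constraint $\|N^{1/2}e\|\leq C$. In the finite-size case we impose this constraint, with $C$ large enough that the projection to $\T^d$ has positive measure. The Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris95} provides a Lebesgue measurable selection $\theta\mapsto(\omega(\theta),\hat b(\theta))$ on that projection. By the first assertion, $\omega(\theta)=\omega_0+v\cdot\theta$ on a subset $S'$ of positive measure. Then $1_{S'}(\Theta)b$ is the required soliton. \qed

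\paragraph{Proof of Theorem \ref{thm:narrow}}
The left-hand side is at most $\sqrt{m!}\,\|a\|\|f\|$, uniformly in the other data. By density and linearity, we may therefore assume that $a$ is local, Hermitian, and traceless. For such $a$ we prove the bound $C\sqrt\eta\,\|f\|$. Here and below, $C$ depends only on $a,m,R,n,d$. It suffices to treat a finite sum $f=\sum_{\bm p}f(\bm p)\,\sigma_{p_1}\otimes\cdots\otimes\sigma_{p_m}$ over $(R,L)$-separated tuples. The quantity to be bounded is then $|\tau(\Phi(a)\varphi)|$, where
\[
\varphi=\sum_{\bm p}f(\bm p)\prod_{i=1}^mC_\chi\sigma_{p_i}.
\]

We begin by representing $\varphi$ through a measurement. For a small fixed $\kappa\in(0,1)$, the operators
\[
2^{1-n^2}\Big(1+\kappa\sum_{\alpha\geq1}y_\alpha\sigma^\alpha\Big),\qquad y\in\{\pm1\}^{n^2-1},
\]
are positive and sum to $1$. Let $\{M_y\}$ be the product of these measurements over a large cube, and let $Y$ be its outcome. Under $\tau$, the signs $Y_{x,\alpha}$ are independent and uniform. The functions $Y_p=\prod_{x:\,p(x)\neq0}Y_{x,p(x)}$ are orthonormal, and $\sum_yy_pM_y=\kappa^{|p|}\sigma_p$.

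For strings $p$ of diameter at most $R$, let $\zeta_p$ be independent standard normal variables, and set
\[
g_p=\kappa^{-|p|}\sum_x\chi(x)Y_{p+x},\qquad W_p=g_p+\zeta_p,\qquad F_x=\sum_{\bm p}f(\bm p)\prod_{i=1}^mW_{p_i+x}.
\]
Here $p+x$ is the translate of $p$. The factors in each product involve disjoint sets of sites and distinct normal variables. Hence
\begin{equation}\label{eq:unbiased}
\sum_y\Ex[F_x\mid Y=y]\,M_y=T_x\varphi .
\end{equation}
Expand $F_x$ into $2^m$ terms by choosing $g$ or $\zeta$ in each factor. Each term is a combination of products of the $Y_p$ and $\zeta_p$, indexed by $(R,L-2\ell)$-separated tuples. These products are orthonormal, apart from at most $m!$ repetitions. The coefficients are obtained from $f$ by convolution with $\chi$ in some variables and multiplication by bounded powers of $\kappa^{-1}$. Since $|\hat\chi|\leq1$, we conclude that
\begin{equation}\label{eq:moments}
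\Ex|F_x|^2\leq C\|f\|^2,\qquad\Ex g_p^2=\kappa^{-2|p|}\sum_x\chi(x)^2\leq C\eta .
\end{equation}

Next, we couple this measurement to the values of $a$. Fix an integer $D$ larger than the diameter of the support of $a$. Let $\Lambda$ be a cube, and put $\Lambda_0=\Lambda\cap D\Z^d$. The operators $T_xa$, $x\in\Lambda_0$, have disjoint supports. Let $e_z$ be their joint spectral projections, and define the joint law of $A=(A_x)_{x\in\Lambda_0}$ and $Y$ by
\[
\mathbb P(A=z,\,Y=y)=\tau\big(\Phi(e_z)M_y\big),
\]
with the $\zeta_p$ independent of both. These numbers are nonnegative because $\Phi$ is positive. The variable $Y$ is uniform because $\Phi$ is unital. The $A_x$ are independent and centered because $\Phi$ preserves the trace. By \eqref{eq:unbiased} and translation invariance, $\Ex[A_xF_x]=\tau(\Phi(a)\varphi)$ for each $x\in\Lambda_0$.

Let $W$ collect the variables $W_p$ which occur in some $F_x$, $x\in\Lambda_0$. The measured cube is taken large enough to contain all sites involved. For fixed $f$ and sufficiently large $\Lambda$, there are at most $C|\Lambda_0|$ such variables. Independence of the $A_x$, data processing, and the Gaussian entropy bound give
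\[
\sum_{x\in\Lambda_0}I(A_x;W)\leq I(A;W)\leq I(Y;W)\leq\sum_p\tfrac12\log(1+\Ex g_p^2)\leq C\eta\,|\Lambda_0| .
\]
So $I(A_x;W)\leq C\eta$ for some $x$. Pinsker's inequality gives $\Ex\,|\Ex[A_x\mid W]|^2\leq2\|a\|_\infty^2I(A_x;W)$. Since $F_x$ is a function of $W$, the Cauchy--Schwarz inequality and \eqref{eq:moments} yield
\[
|\tau(\Phi(a)\varphi)|=|\Ex[A_xF_x]|\leq C\sqrt\eta\,\|f\| . \qed
\]

\section{Proof of Theorem \ref{thm:stationary}}\label{sec:proofC}

Let $\cE$ be a stationary limit of $a$, and assume without loss of generality that $\|a\|\leq1$.

\paragraph{Separation of scales}
Let $G_k(L,L')$ be the projection onto the strings of size at most $k$ which have two sites at a distance in $(L,L']$. Such a string realizes at most $k^2$ distances, so $\sum_{l\geq1}\cE(G_k(l-1,l))\leq k^2$. Consequently,
\begin{equation}\label{eq:scales}
\epsilon_k(L):=\sup_{L'>L}\cE(G_k(L,L'))\to0\qquad\text{as }L\to\infty .
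\end{equation}

Fix $m$. Let $\cK$ be the Hilbert space obtained from the bounded operators $\cH\to\cH^{\otimes m}$ with the semi-inner product $\cE(X^*X')$. Bounded operators on $\cH^{\otimes m}$ act on $\cK$ by left multiplication, and this is a $*$-representation. Right multiplication by $U_t$ is unitary on $\cK$, by stationarity, and commutes with the left action.

For $L<L'$ and $k=m(R+1)^d$, the operator $V_{R,L}-V_{R,L'}$ is unchanged by right multiplication by $G_k(L,L')$. Its squared norm in $\cK$ is thus at most $m!\,\epsilon_k(L)$. Hence the limit $\xi_R=\lim_{L\to\infty}V_{R,L}$ exists in $\cK$. We have $\Pi_R^{\otimes m}\xi_{R'}=\xi_R$ for $R\leq R'$, and $\|\xi_R\|^2\leq m!$. So $\xi_R$ converges as $R\to\infty$ to a vector $\xi$, and $\Pi_R^{\otimes m}\xi=\xi_R$. This vector is invariant under permutations of the tensor factors.

We claim that $\xi\neq0$ for some $m$. Suppose that a string has no two sites at a distance in $(R,L]$, where $L\geq3R$. Then being within distance $R$ is an equivalence relation on its sites, and the string is the product of an $(R,L)$-separated tuple. Displaying the dependence on $m$, we obtain the inequality of diagonal operators
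\[
P_k\leq G_k(R,L)+\sum_{m=1}^kV_{R,L}^{(m)*}V^{(m)}_{R,L}.
\]
Therefore $\cE(P_k)\leq\epsilon_k(R)+\sum_{m\leq k}\|\xi^{(m)}_R\|^2$, and the claim follows from \eqref{eq:scales}. We fix such an $m$.

\paragraph{Independent evolution of the clusters}
We show that
\begin{equation}\label{eq:intertwine}
\xi U_t=U_t^{\otimes m}\xi .
\end{equation}
Let $\delta_m$ be the sum of the copies of $\delta$ acting on the $m$ tensor factors. Fix $R$ and $j$, and put $R'=R+2jr$, $c=2(R+jr)$, and $k=m(R'+1)^d$. For large $L$, consider
\[
\Delta_L=V_{R,L}\,\delta^j-\Pi_R^{\otimes m}\delta_m^j\,V_{R',L}.
\]
By \eqref{eq:schur}, this operator is bounded uniformly in $L$.

Consider the component of $\Delta_L\psi$ indexed by a tuple $\bm p$ of strings of diameter at most $R$. Let $s$ be the least distance between the anchors of $\bm p$, with $s=\infty$ if $m=1$. Applying $\delta_m^j$ to this tuple produces tuples of strings of diameter at most $R'$, whose anchor distances differ from those of $\bm p$ by at most $c$. There are three cases.
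\begin{enumerate}[(a)]
\item If $s>L+c$, all these tuples are $(R',L)$-separated. The two terms of $\Delta_L$ then agree, by the Leibniz rule for $\delta^j(\sigma_{p_1}\cdots\sigma_{p_m})$.
\item If $s\leq L-c$, both terms vanish.
\item Otherwise, both terms depend only on $G_k(L-2c,L+2c)\psi$.
\end{enumerate}
Thus $\Delta_L=\Delta_LG_k(L-2c,L+2c)$, and $\Delta_L\to0$ in $\cK$ by \eqref{eq:scales}. The bounded operator $\Pi_R^{\otimes m}\delta_m^j$ is unchanged by right multiplication by $\Pi_{R'}^{\otimes m}$. It follows that
\[
\lim_{L\to\infty}V_{R,L}\,\delta^j=(\Pi_R^{\otimes m}\delta_m^j)\,\xi .
\]
Multiply by $t^j/j!$ and sum over $j$, for $|t|\leq t_0$. By Lemma~\ref{lem:size}(i), both series converge in operator norm, the first uniformly in $L$. We obtain $\xi_RU_t=\Pi_R^{\otimes m}U_t^{\otimes m}\xi$. Letting $R\to\infty$ and using the group law proves \eqref{eq:intertwine}.

\paragraph{The state of one cluster}
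Let $B$ be a continuous function on $\T^d$ with values in the compact operators on $\ell^2(\cS)$, regarded as an operator on $\cH$. Put
\[
\Omega(B)=\langle\xi,(B\otimes1\otimes\cdots\otimes1)\xi\rangle .
\]
Applying the Riesz and Radon--Nikodym theorems to the matrix entries, we can write
\[
\Omega(B)=\int_{\T^d}\tr\big(\rho_\theta B(\theta)\big)\,d\nu(\theta),
\]
with a finite measure $\nu$ and density matrices $\rho_\theta$, which are unique $\nu$-almost everywhere. Since $\Pi_R^{\otimes m}\xi\to\xi$, we also have
\begin{equation}\label{eq:nu}
\|(g(\Theta)\otimes1\otimes\cdots\otimes1)\xi\|^2=\int|g|^2\,d\nu,\qquad g\in C(\T^d).
\end{equation}

By Lemma~\ref{lem:size}(ii), $U_t^*BU_t$ is again a continuous compact-valued function. By \eqref{eq:intertwine}, $\Omega(U_t^*BU_t)=\Omega(B)$. Hence, for $\nu$-almost every $\theta$, the matrix $\rho_\theta$ commutes with $U_t(\theta)$ for all rational $t$, and so for all $t$. The top eigenspace of $\rho_\theta$ is then finite-dimensional and invariant, and contains an eigenvector of $U(\theta)$.

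Suppose in addition that $\sup_k\cE(NP_k)=C<\infty$. For all $R$ and $R'$, and $k=m(R'+1)^d$, we have the inequality of diagonal operators
\[
V_{R',L}^*(N\Pi_R\otimes1\otimes\cdots\otimes1)V_{R',L}\leq m!\,NP_k .
\]
So $\Omega(N\Pi_R)\leq m!\,C$, and $\int\tr(N\rho_\theta)\,d\nu<\infty$ by monotone convergence. In this case the eigenvectors just found have finite size for $\nu$-almost every $\theta$.

\paragraph{Exclusion of singular momenta}
If $\nu$ is not singular with respect to Lebesgue measure, then every Borel set of full $\nu$-measure has positive Lebesgue measure. Both conclusions then follow from Theorem~\ref{thm:band}. It remains to rule out that $\nu$ is singular.

Suppose that it is, and fix $R$ with $\xi_R\neq0$. Given $\epsilon>0$, take $\eta\leq\epsilon^2$ as in Theorem~\ref{thm:narrow}. Choose a symmetric compact Lebesgue null set which carries all but $\eta/2$ of $\nu$. Choose an even continuous function $\T^d\to[0,1]$ which equals $1$ on that set and has squared integral at most $\eta/2$. A Fej\'er mean of sufficiently high order then gives a filter $\chi$, of some width $\ell$, with
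\[
\sum_x\chi(x)^2\leq\eta,\qquad\int|1-\hat\chi|^2\,d\nu\leq\eta .
\]
By \eqref{eq:nu}, the permutation invariance of $\xi$, and a telescoping sum,
\[
\|\xi_R-C_\chi^{\otimes m}\xi_R\|\leq m\sqrt\eta\leq m\epsilon .
\]
On the other hand, apply Theorem~\ref{thm:narrow} with $f=V_{R,L}\Phi a$. The bound is uniform in $\Phi$, so it passes to $\cE$, and
\[
|\langle\xi_R,C_\chi^{\otimes m}\xi_R\rangle|=\lim_{L\to\infty}\big|\cE\big(V_{R,L-2\ell}^*\,C_\chi^{\otimes m}\,V_{R,L}\big)\big|\leq\epsilon\sqrt{m!}.
\]
Together, these give $\|\xi_R\|^2\leq(m+1)\epsilon\sqrt{m!}$. Since $\epsilon$ is arbitrary, $\xi_R=0$, a contradiction. \qed

\section{Proof of Theorems \ref{thm:growth}, \ref{thm:noise}, \ref{thm:qca} and Corollary \ref{cor:stable}}\label{sec:proofmain}

\paragraph{Proof of Theorem \ref{thm:growth}}
Suppose that (ii) fails. Then, for some $a$ and $k$, the averages in (ii) are bounded below by a positive number along a sequence $T_j\to\infty$. Any weak-$*$ cluster point of the functionals
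\[
B\mapsto\frac1{T_j}\int_0^{T_j}\langle U_ta,BU_ta\rangle\,dt
\]
is a stationary limit with $\cE(P_k)>0$. By Theorem~\ref{thm:stationary} there is a soliton. Thus (i) implies (ii).

If $a$ is local, all its translates lie in $\ran P_k$ for one value of $k$. So $\sup_x|\langle T_xa,U_ta\rangle|\leq\|a\|\|P_kU_ta\|$, and (ii) implies (iii).

Finally, (iii) extends to all $a\in\cH$ by density. If $b$ is a soliton of unit norm, then
\[
|\langle T_xb,U_tb\rangle|=|\langle b,T_{vt-x}b\rangle|\geq1/2
\]
whenever $vt-x$ is sufficiently small. The orbit $vt$ is equidistributed in a closed subgroup of $\R^d/\Z^d$. Hence such an $x\in\Z^d$ exists for a set of times of positive density, and (iii) fails. \qed

\paragraph{Proof of Corollary \ref{cor:stable}}
Suppose that one of the two limits fails. In the first case, set $\gamma_j=0$. In the second, set $T_j=\lambda/\gamma_j$. Let $\psi_j(t)=\Phi_t^{h_j,\gamma_j}a$. After passing to a subsequence, there are $c,C>0$ such that
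\[
\|\psi_j(t)\|\geq c\quad\text{for }0\leq t\leq T_j,\qquad\frac1{T_j}\int_0^{T_j}\|N^{1/2}\psi_j(t)\|^2\,dt\leq C .
\]
In the second case, this follows from the monotonicity of the norm and from \eqref{eq:energy}. Let $\cE$ be a weak-$*$ cluster point of the functionals $B\mapsto T_j^{-1}\int_0^{T_j}\langle\psi_j(t),B\psi_j(t)\rangle\,dt$. Then $\cE(NP_k)\leq C$ and $\cE(P_k)\geq c^2-C/k$ for every $k$.

For $0\leq s\leq t_0$, \eqref{eq:duhamel} gives
\[
\|\psi_j(t+s)-U_s\psi_j(t)\|\leq C_k(\gamma_j+\|h_j-h\|_\infty)\|a\|+2k^{-1/2}\|N^{1/2}\psi_j(t)\| .
\]
Average over $t\in[0,T_j]$, let $j\to\infty$, and then let $k\to\infty$. The average of the left-hand side tends to zero. Shifting the averaging window by $s$ changes the functionals by $O(1/T_j)$. Hence $\cE(U_s^*BU_s)=\cE(B)$, and $\cE$ is a stationary limit for the dynamics of $h$. Theorem~\ref{thm:stationary} provides a soliton of finite size, contrary to the hypothesis. \qed

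\paragraph{Proof of Theorem \ref{thm:noise}}
Corollary~\ref{cor:stable}, with $h_j=h$, shows that (i) implies (ii) and (iii). Conversely, let $b$ be a soliton of unit norm and finite size. Since $T_{vt}$ commutes with $N$, the quantity $\|N^{1/2}U_tb\|$ is constant, so (ii) fails.

The operator $\omega+v\cdot\Theta$ is bounded and commutes with $\delta$ and $N$. Thus, by \eqref{eq:soliton}, $t\mapsto U_tb$ is continuously differentiable in $D(\delta)\cap D(N^{1/2})$. Put $\psi_t=\Phi^\gamma_tb$. The product rule, \eqref{eq:weak}, and \eqref{eq:energy} give
\begin{equation}\label{eq:survive}
|\langle U_tb,\psi_t\rangle-1|=\gamma\Big|\int_0^t\langle N^{1/2}U_sb,N^{1/2}\psi_s\rangle\,ds\Big|\leq\sqrt{\gamma t}\,\|N^{1/2}b\| .
\end{equation}
For small $\lambda$ we therefore have $\|\Phi^\gamma_{\lambda/\gamma}b\|\geq1/2$ for every $\gamma$, and (iii) fails. \qed

\paragraph{Proof of Theorem \ref{thm:qca}}
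Theorem~\ref{thm:narrow} does not involve the dynamics. The operators $U_{\pm1}\Pi_R$ are multiplication by trigonometric polynomials with values in finite matrices, which gives Lemma~\ref{lem:size}(ii). The proof of Theorem~\ref{thm:band} applies with $\omega$ taken modulo $2\pi$, a case included in Lemma~\ref{lem:affine}.

In the proof of \eqref{eq:intertwine}, take $j=1$ in the constants and use
\[
\Delta_L=V_{R,L}U_1-\Pi_R^{\otimes m}U_1^{\otimes m}V_{R',L}.
\]
The same three cases apply, with multiplicativity of $U_{-1}$ in place of the Leibniz rule. No series is needed. This proves Theorem~\ref{thm:stationary} in discrete time, and Theorem~\ref{thm:growth} follows as before.

For the noisy evolution, $\psi_{t+1}=e^{-\gamma N}U_1\psi_t$. The inequalities $1-e^{-2x}\geq2xe^{-2x}$ and $1-e^{-2x}\geq1-e^{-x}$, for $x\geq0$, give
\begin{equation}\label{eq:discrete}
\|\psi_t\|^2-\|\psi_{t+1}\|^2\geq\max\Big\{2\gamma\|N^{1/2}\psi_{t+1}\|^2,\ \|(1-e^{-\gamma N})^{1/2}U_1\psi_t\|^2\Big\}.
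\end{equation}
Summing the first bound replaces \eqref{eq:energy}. The estimate $\|(e^{-\gamma N}-1)U_1P_k\|\leq\gamma k(2r+1)^d$ replaces \eqref{eq:duhamel}. Hence (i) implies (ii) and (iii) in Theorem~\ref{thm:noise}, by the argument for Corollary~\ref{cor:stable} with fixed dynamics. Finally, for a soliton $b$ of finite size,
\[
\langle U_{t+1}b,\psi_{t+1}\rangle-\langle U_tb,\psi_t\rangle=-\langle U_{t+1}b,(1-e^{-\gamma N})U_1\psi_t\rangle .
\]
Sum over $t$, and use the Cauchy--Schwarz inequality, the bound $1-e^{-\gamma N}\leq\gamma N$, and the second bound in \eqref{eq:discrete}. This gives the estimate in \eqref{eq:survive}, and the converse implications follow. \qed

\section{Examples and discussion}\label{sec:examples}

\paragraph{Systems with solitons}
Every nonzero, local, traceless integral of motion is a soliton of finite size. In particular, growth fails for some observables whenever the terms $T_xh$ commute. For the shift automaton, every nonzero element of $\cH$ is a moving soliton, although the spectrum on $\cH$ is purely continuous. Moving frames thus cannot be omitted from Theorem~\ref{thm:qca}.

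\paragraph{Extensive conserved quantities}
The total energy is an eigenvector of $U(\theta)$ at the single momentum $\theta=0$. Such extensive charges govern the slow evolution of homogeneous states under weak dissipation \cite{LangeEtAl18}. They are not elements of $\cH$, and they do not by themselves obstruct the growth of local observables. The same is true of charges on any null set of momenta, such as charges conserved along rows and columns. Sums of momenta from a null set can fill the torus, so this is not a consequence of momentum conservation alone. It is where Theorem~\ref{thm:narrow} is needed.

\paragraph{The Ising chain}
Let $X,Y,Z$ now denote the Pauli matrices, and consider
\[
h=-X_0X_1-Z_0-gX_0 .
\]
We verify Theorem~\ref{thm:growth}(iii) at $g=0$. On a finite chain, the Jordan--Wigner transformation identifies each string, up to a phase, with a product of Majorana operators over an index set. The Majorana operators evolve by an orthogonal matrix $O_t$. In infinite volume its entries converge to the Bessel functions $J_{i-j}(4t)$.

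Let $I$ and $I'$ be the index sets of $T_x\sigma_q$ and $\sigma_p$. The correlation $\langle T_x\sigma_q,U_t\sigma_p\rangle$ vanishes unless $|I|=|I'|$. In that case its modulus is that of the corresponding minor of $O_t$. By Hadamard's inequality, for any fixed finite $I''\subseteq I'$, we obtain in infinite volume
\begin{equation}\label{eq:hadamard}
|\langle T_x\sigma_q,U_t\sigma_p\rangle|^2\leq\prod_{j\in I''}\sum_{i\in I}J_{i-j}(4t)^2 .
\end{equation}
If $\sigma_p$ has an even number of factors $X$ or $Y$, then $I'$ is a fixed finite set. The right-hand side of \eqref{eq:hadamard} tends to zero uniformly in $x$, since $\sup_l|J_l(4t)|\to0$.

Otherwise, $I$ and $I'$ differ from left half-lines by finite sets. Translation by one site changes $|I|$ by two, so at most one $x$ contributes. Each factor in \eqref{eq:hadamard} tends to $1/2$, because $J_{-l}^2=J_l^2$ and $\sum_lJ_l^2=1$. As $I''$ can be arbitrarily large, the correlation again tends to zero.

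There are therefore no solitons at $g=0$. Corollary~\ref{cor:stable} now gives an unconditional statement for the nonintegrable mixed-field chain. For every $a\in\cH$ and $\lambda>0$,
\[
\lim_{g\to0}\ \limsup_{\gamma\to0^+}\ \|\Phi^\gamma_{\lambda/\gamma}a\|=0 .
\]
The inner limit involves times far beyond the range of perturbation theory in $g$.

\section{Concluding remarks}\label{sec:conclusions}

We have shown that solitons are the only obstruction to operator growth in translation-invariant spin systems of finite range, and that solitons of finite size are the only obstruction to enhanced relaxation. Dispersion and breakup into distant clusters are not excluded by the RAGE theorem. The entropy estimates show that neither provides a further obstruction.

Three questions are left open. The first is whether a finite-range Hamiltonian, as opposed to an automaton, can have a soliton of nonzero velocity. The second is to exclude solitons for a fixed nonintegrable Hamiltonian; by Theorem~\ref{thm:growth}, this is a question about two-point functions only. The third is to obtain rates, which would be needed to reach the noise-independent relaxation rates suggested in \cite{Mori24}.

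\end{document}
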